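\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\pth}{\pi_\theta}
\newcommand{\mc}{m_{\scriptscriptstyle C}}
\newcommand{\cth}{\cdot_\theta}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[$T$-leaves in twisted conjugacy classes]
{A short proof of Lu's theorems on $T$-leaves and ranks in twisted conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ be an automorphism of a connected complex semisimple Lie group $G$ with maximal
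torus $T$. J.-H. Lu determined the $T$-leaves and the ranks of a Poisson structure $\pi_\theta$
on $G$ tangent to the $\theta$-twisted conjugacy classes, and showed that the lowest possible
rank detects the spherical classes. We give short, self-contained proofs of these theorems.
Each $T$-leaf is exhibited as the image of a Zariski open subset of a twisted conjugacy class
under a cyclic shift. The rest is linear algebra with the operator $\mathrm{Ad}_g\theta$.
Orbits of the dual Poisson Lie group, Richardson's theorem on double cosets, and the theory of
twisted conjugacy classes in Weyl groups are not needed.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
Let $G$ be a connected complex semisimple Lie group, let $B$ and $B_-$ be opposite Borel
subgroups, and put $T=B\cap B_-$. An automorphism $\theta$ of $G$ defines the action
\[
g_1\cth g=g_1g\,\theta(g_1)^{-1},\qquad g_1,g\in G,
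\]
whose orbits are the \emph{$\theta$-twisted conjugacy classes}. In \cite{Lu}, J.-H. Lu studied a
holomorphic Poisson structure $\pth$ on $G$, recalled in \S\ref{subsec-dfn}, which for
$\theta=\mathrm{Id}_G$ goes back to Semenov-Tian-Shansky \cite{STS}. The action of $T$ preserves
$\pth$, and the sets $T\cth\Sigma$, where $\Sigma$ is a symplectic leaf, are its \emph{$T$-leaves}.

The $T$-leaves and the ranks of $\pth$ were found by Evens and Lu \cite{EL2} for
$\theta=\mathrm{Id}_G$ (see also \cite[\S4]{EL1}), and by Lu \cite{Lu} in general. Lu and Mouquin
\cite{LM} placed such results in a general theory of Poisson structures defined by
quasitriangular $r$-matrices. The purpose of this note is to derive the main theorems of
\cite{Lu} directly from the definition of $\pth$, using only textbook facts on algebraic groups,
the Bruhat decomposition, and symplectic foliations. The statements are Lu's, and our
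contribution is to their proofs.

\subsection{Statement of results}
Until \S\ref{sec-arbitrary}, where the general case is reduced to this one, we suppose that
$\theta$ preserves $B$ and $T$, and hence $B_-$. Let $W$ be the Weyl group, with length function
$l$ and Bruhat order $\leq$. Both $W$ and $\theta$ act on the Lie algebra $\h$ of $T$, and
expressions such as $1+w\theta$ and $1-\theta^2$ denote operators on $\h$. A $\theta$-twisted
conjugacy class $C$ is an irreducible variety, so $C\cap B\mc B$ is dense in $C$ for exactly one
$\mc\in W$. Put
\[
C_w=C\cap BwB_-,\qquad w\in W.
\]
The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{Lu}}]\label{th-main}
The set $C_w$ is nonempty if and only if $w\leq\mc$. The nonempty sets $C_w$, for all
$\theta$-twisted conjugacy classes $C$ and all $w\in W$, are exactly the $T$-leaves of $\pth$, and
\[
\rk\pth(g)=\dim C-l(w)-\dim\ker(1+w\theta),\qquad g\in C_w.
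\]
\end{theorem}

We prove it in \S\ref{sec-leaves}, together with its refinement to subtori of $T$
\cite[Theorem 3.7]{Lu}. In \S\ref{sec-lowest} and \S\ref{sec-spherical} the same linear algebra
gives the other main results of \cite{Lu}. Let $\mathcal S_\theta$ be the set of \emph{spherical}
$\theta$-twisted conjugacy classes, that is, those in which $B$ has an open orbit.

\begin{theorem}[{\cite[Theorem 1.2]{Lu}}]\label{th-min}
The rank of $\pth$ is everywhere at least $\rk(1-\theta^2)$. The set on which equality holds is
$\bigsqcup_{C\in\mathcal S_\theta}C_{\mc}$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.3]{Lu}}]\label{co-zero}
The Poisson structure $\pth$ has a zero if and only if $\theta^2$ acts trivially on the Dynkin
diagram. In that case its zero set is $\bigsqcup_{C\in\mathcal S_\theta}C_{\mc}$, and each member
of this union is one $T$-orbit.
\end{corollary}

\subsection{Comparison with earlier proofs}
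The argument differs from that of \cite{Lu} in three places.

1) In \cite{EL2,Lu}, and recently in \cite[\S1.3]{BS} for symmetric spaces, the connectedness of
$C_w$ comes from Richardson's theorem on intersections of double cosets \cite{Ri}, and the
criterion $w\leq\mc$ is a separate theorem of Chan, Lu and To \cite{CLT}. Here both follow from
one observation: $C_w$ is the image of the open subset $C\cap wB_-B$ of $C$ under the cyclic shift
$x\,\theta(n)\mapsto nx$ (Lemma \ref{le-shift}).

2) The proof in \cite{Lu} starts from the description, due to Lu and Yakimov \cite{LY}, of the
symplectic leaves in terms of the dual Poisson Lie group $G^*$. It then parametrizes the
$G^*$-orbits, follows the action of $T$ on their intersections with $C$, and determines which
elements of $\h$ are tangent to a leaf. Here these steps are replaced by two short computations
in a single tangent space (Lemmas \ref{le-factor} and \ref{le-cell}).

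3) Theorem \ref{th-min} depends on the identity $(\mc\theta)^2=\theta^2$. Its earlier proof
(\cite[\S2.4]{CLT}, \cite[\S3.1]{Lu-dim}) rests on the theorem of Geck, Kim and Pfeiffer
\cite{GKP} on twisted conjugacy classes in Coxeter groups. Here it comes from taking orthogonal
complements in the inclusion $T_gC\subset T_g(B\mc B)$ (Lemma \ref{le-m}).

Several ideas are borrowed. The plan of showing that $T$-leaves are open in a connected set is that
of \cite{EL2,Lu}. Lemma \ref{le-factor} is the infinitesimal form of the result of \cite{LY} just
mentioned, and is an instance of the usual formula for the bivector attached to two transverse
Dirac structures (see \cite{ABM,LBM}). Cyclic shifts are familiar from \cite{DL}, and have been
applied to the sets $C\cap BwB$ in \cite[\S2]{CLT} and \cite[\S3.2]{Ma}. Translates of the big
cell are used in a similar spirit for Richardson varieties in \cite{KWY}, and the second half of
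the proof of Lemma \ref{le-shift} is a variant of \cite[\S2.1]{CLT}. The use of heights of roots
in Proposition \ref{pr-lowest} is from \cite{Lu}. Finally, the use of orthogonality in
Lemmas \ref{le-m} and \ref{le-spherical} is modeled on \cite[Lemma 2.2]{Lu-dim}, which treats
spherical classes.

\section{Definition of the Poisson structure $\pth$ and a factorization}

\subsection{The definition of $\pth$}\label{subsec-dfn}
Let $N$ and $N_-$ be the unipotent radicals of $B$ and $B_-$, and let $\g,\bb,\bb_-,\n,\n_-$ be
the Lie algebras of $G,B,B_-,N,N_-$. We write $\g_\alpha$ for the root space of a root $\alpha$,
and $\dot w\in G$ for a representative of $w\in W$. Adjoints and orthogonal complements refer to
the Killing form $\langle\,,\,\rangle$, by which we identify $\g^*$ with $\g$. In particular
$\bb^\perp=\n$. For $x=x_++x_0+x_-\in\n\oplus\h\oplus\n_-$, put
\[
Px=x_++\tfrac12x_0,\qquad Qx=x_-+\tfrac12x_0 .
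\]
Then $P+Q=1$ and $Q^*=P$.

Give $\g\oplus\g$ the bilinear form $\langle x_1,x_2\rangle-\langle y_1,y_2\rangle$ on pairs
$(x_1,y_1)$, $(x_2,y_2)$. Its standard Lagrangian splitting consists of the diagonal and the
subalgebra $\{(Px,-Qx):x\in\g\}$. If $\{e_j\}$ is an orthonormal basis of $\g$, then
$\{(e_j,e_j)\}$ and $\{(Pe_j,-Qe_j)\}$ are dual bases of the two summands, so the $r$-matrix of
the splitting is
\[
R=\tfrac12\sum_j(Pe_j,-Qe_j)\wedge(e_j,e_j).
\]
Let $G\times G$ act on $G$ by
\begin{equation}\label{eq-action}
(g_1,g_2)\cth g=g_1g\,\theta(g_2)^{-1}.
\end{equation}
The infinitesimal action is $\kappa(x,y)=x^r-\theta(y)^l$, where the superscripts denote right and
left invariant fields, and by definition
\[
\pth=\kappa(R).
\]
That $\pth$ satisfies the Jacobi identity is part of the setting of the theorems
(\cite[Theorem 2.3]{LY}, \cite{LBM}). Briefly, $[R,R]$ is a multiple of $(\chi,0)+(0,\chi)$, where
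$\chi\in\wedge^3\g$ is the Cartan trivector, and $\kappa$ maps this to $\chi^r-\chi^l=0$.
Since $\Ad_t$ is orthogonal and commutes with $P$ and $Q$ for $t\in T$, the element $(t,t)$ fixes
$R$. Hence the twisted conjugation by $T$ preserves $\pth$.

\subsection{A factorization of $\pth$}\label{subsec-factor}
Fix $g\in G$, let $C$ be its $\theta$-twisted conjugacy class, and identify $T_gG$ with $\g$ by
right translation. The following operators on $\g$, which depend on $g$, are used throughout:
\[
\sigma=\Ad_g\theta,\qquad D=1-\sigma,\qquad E=P+\sigma Q=1-DQ.
\]
The value of $\kappa(x,y)$ at $g$ is $x-\sigma y$, so
\begin{equation}\label{eq-tangent}
T_gC=D\g,\qquad T_g(BgB_-)=\bb+\sigma\bb_-,\qquad T_g(BgB)=\bb+\sigma\bb .
\end{equation}
Since $\sigma$ is orthogonal,
\begin{equation}\label{eq-D}
D^*=-D\sigma^{-1},\qquad DD^*=D+D^*,\qquad (D\g)^\perp=\ker D .
\end{equation}
Let $\pi^\sharp:\g\to\g$ be the contraction with $\pth(g)$. Its image is the tangent space at $g$
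to the symplectic leaf through $g$.

\begin{lemma}\label{le-factor}
One has $\pi^\sharp=ED\sigma^{-1}$. Moreover $\im\pi^\sharp=D\g\cap E\g$ and $D\g+E\g=\g$, so that
\[
\rk\pth(g)=\dim C-\codim E\g .
\]
\end{lemma}

\begin{proof}
By definition $\pth(g)=\frac12\sum_jEe_j\wedge De_j$, so $\pi^\sharp=\frac12(DE^*-ED^*)$.
By \eqref{eq-D},
\[
DE^*+ED^*=D(1-PD^*)+(1-DQ)D^*=D+D^*-DD^*=0 .
\]
Thus $\pi^\sharp=-ED^*=ED\sigma^{-1}$. The identity $x=Ex+DQx$ shows that $D\g+E\g=\g$, and also
that $Ex\in D\g$ if and only if $x\in D\g$. Hence $E(D\g)=D\g\cap E\g$.
\end{proof}

\section{$T$-leaves of $\pth$}\label{sec-leaves}

\subsection{The intersections $C\cap BwB_-$}

\begin{lemma}\label{le-shift}
The set $C_w$ is nonempty if and only if $w\leq\mc$, and it is then connected.
\end{lemma}

\begin{proof}
Every element of the Zariski open set $\Omega=\dot wB_-B$ is uniquely of the form $x\,\theta(n)$
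with $x\in\dot wB_-$ and $n\in N$, and both factors depend regularly on it. The cyclic shift
\[
\phi:\ \Omega\longrightarrow G,\qquad \phi(x\,\theta(n))=nx=n\cth(x\,\theta(n)),
\]
has image $N\dot wB_-=BwB_-$, and it moves each point within its $\theta$-twisted conjugacy class.
Therefore
\[
C_w=\phi(C\cap\Omega).
\]
If $C\cap\Omega$ is nonempty, it is an irreducible variety. It is then connected in the classical
topology, and so is $C_w$.

It remains to decide when $\Omega$ meets $C$. As $\Omega$ is open and $\Omega B=\Omega$, this
happens if and only if $\Omega$ meets $\overline{CB}$. The identity $bc=(b\cth c)\,\theta(b)$ shows
that $CB=BCB$, so $B\mc B\subset CB\subset\overline{B\mc B}$ and $\overline{CB}=\overline{B\mc B}$.
Now $\overline{B\mc B}/B$ is closed and $T$-stable in $G/B$, while a one-parameter subgroup of $T$
contracts $\Omega/B$ to its point $\dot wB$. The two sets thus meet if and only if
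$\dot w\in\overline{B\mc B}$, that is, if and only if $w\leq\mc$.
\end{proof}

\subsection{The rank of $\pth$ in $C\cap BwB_-$}

\begin{lemma}\label{le-cell}
Let $g\in BwB_-$ and put $U=\n+\sigma\n_-$. Then
\[
T_g(BwB_-)=U\oplus\h\qquad\text{and}\qquad E\g=U\oplus(1+w\theta)\h .
\]
\end{lemma}

\begin{proof}
Write $g=b\dot wb_-$ with $b\in B$ and $b_-\in B_-$, so that $\sigma\n_-=\Ad_{b\dot w}\n_-$.
Let $y\in\h$. The space $\Ad_b^{-1}U=\n+\Ad_{\dot w}\n_-$ is a sum of root spaces, whereas
$\Ad_b^{-1}y$ has $\h$-component $y$. Hence $U\cap\h=0$. Next,
\[
\sigma y\in\Ad_{b\dot w}(\theta y+\n_-)=\Ad_b(w\theta y)+\sigma\n_-\subset w\theta y+U .
\]
With \eqref{eq-tangent} this gives the first equality. It also gives the second, because $E$ acts
as $1$ on $\n$, as $\sigma$ on $\n_-$, and as $\frac12(1+\sigma)$ on $\h$.
\end{proof}

Since $BwB_-$ has codimension $l(w)$ in $G$, Lemmas \ref{le-factor} and \ref{le-cell} yield
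\begin{equation}\label{eq-rank}
\rk\pth(g)=\dim C-l(w)-\dim\ker(1+w\theta),\qquad g\in C_w .
\end{equation}

\subsection{The $T$-leaves of $\pth$}
Let $T_{w\theta}=\{t\,(w\theta)(t):t\in T\}$, the subtorus of $T$ with Lie algebra
$(1+w\theta)\h$.

\begin{theorem}\label{th-subtorus}
Let $w\leq\mc$, and let $T'\subset T$ be a subtorus with $T'T_{w\theta}=T$. Then
$C_w=T'\cth\Sigma$ for every symplectic leaf $\Sigma$ of $\pth$ that meets $C_w$.
\end{theorem}

\begin{proof}
At any $g\in C_w$ we have $E\g\subset T_g(BwB_-)$ and $D\g+E\g=\g$. So $C$ and $BwB_-$ are
transverse, and $C_w$ is a submanifold with
\[
T_gC_w=D\g\cap(U\oplus\h)\supset D\g\cap E\g=\im\pi^\sharp .
\]
Hamiltonian vector fields are therefore tangent to every member of the partition of $G$ into the
sets $C_w$. Along one of their integral curves, the member containing the moving point is locally
constant, hence constant. Thus $C_w$ is a union of symplectic leaves. It is also $T$-stable.

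Let $\Sigma$ be the leaf through $g\in C_w$, and let $\h'$ be the Lie algebra of $T'$. For $y\in\h$
one has $Dy=2y-2Ey$. By Lemma \ref{le-cell} and the hypothesis on $T'$,
\[
D\h'+E\g=\h'+E\g=U\oplus\h .
\]
So the differential at $(e,g)$ of the action map $T'\times\Sigma\to C_w$ has image
\[
D\h'+(D\g\cap E\g)=D\g\cap(D\h'+E\g)=T_gC_w ,
\]
and $T'\cth\Sigma$ contains a neighborhood of $g$ in $C_w$. As $g$ is arbitrary, the sets
$T'\cth\Sigma$ with $\Sigma\subset C_w$ partition $C_w$ into open subsets. By
Lemma \ref{le-shift} there is only one of them.
\end{proof}

Lemma \ref{le-shift}, formula \eqref{eq-rank}, and Theorem \ref{th-subtorus} with $T'=T$ together
prove Theorem \ref{th-main}.

\section{The lowest rank of $\pth$ in a $\theta$-twisted conjugacy class}\label{sec-lowest}

\subsection{The operator $\mc\theta$}\label{subsec-m}
Fix a $\theta$-twisted conjugacy class $C$, and write $m=\mc$ and $A=m\theta$. The operator $A$ acts
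on roots by $A\alpha=\alpha\circ A^{-1}$, and $\Ad_{\dot m}\theta$ maps $\g_\alpha$ to
$\g_{A\alpha}$. The subspace
\[
\n_0=\bigoplus_{\alpha>0,\ A\alpha>0}\g_\alpha
\]
has codimension $l(m)$ in $\n$. Every $B$-orbit in $C\cap BmB$ meets $B\dot m$, because
$b_2\cth(b_1\dot m\,\theta(b_2))=b_2b_1\dot m$. At a point $g=b\dot m$ with $b\in B$ we have
$\sigma=\Ad_b\Ad_{\dot m}\theta$, and so
\begin{equation}\label{eq-n0}
\n\cap\sigma^{-1}\n=\n_0,\qquad \bb\cap\sigma^{-1}\bb=\h\oplus\n_0 .
\end{equation}

\begin{lemma}\label{le-m}
1) At every $g\in C\cap B\dot m$ one has $\n_0\subset\ker D$.

2) $A^2=\theta^2$ on $\h$.
\end{lemma}

\begin{proof}
1) Since $C\subset\overline{BmB}$ and $BmB$ is open in its closure, \eqref{eq-tangent} gives
$D\g\subset\bb+\sigma\bb$. Apply $\sigma^{-1}$, which preserves $D\g$, and take orthogonal
complements. The result is $\n\cap\sigma^{-1}\n\subset\ker D$.

2) Choose $g=b\dot m\in C$. If $\alpha>0$ and $A\alpha>0$, then
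$\g_\alpha=\sigma\g_\alpha=\Ad_b\g_{A\alpha}$ by 1). As $\Ad_b$ is triangular with respect to the
root decomposition, this forces $A\alpha=\alpha$. Thus $A$ changes the sign of every root that it
does not fix. If $A$ does not fix $\alpha$, it does not fix $A\alpha$ either, so $A^2$ preserves the
sign of every root. The same then holds for the element $A^2\theta^{-2}=m(\theta m\theta^{-1})$ of
$W$, which must be $1$.
\end{proof}

\subsection{The lowest rank of $\pth$ in $C$}

\begin{proposition}[{cf.\ \cite[Proposition 4.5]{Lu}}]\label{pr-lowest}
The minimum of the rank of $\pth$ on $C$ is attained exactly on $C_m$, and it equals
\begin{equation}\label{eq-lowest}
\bigl(\dim C-l(m)-\rk(1-A)\bigr)+\rk(1-\theta^2).
\end{equation}
\end{proposition}

\begin{proof}
Put $K_w=\ker(1+w\theta)$. Since $\ker(1-A^2)=\ker(1-A)\oplus K_m$ and $A^2=\theta^2$, we have
$\dim K_m=\rk(1-A)-\rk(1-\theta^2)$. By \eqref{eq-rank}, the rank on $C_m$ is \eqref{eq-lowest},
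and it remains to show that
\[
l(w)+\dim K_w<l(m)+\dim K_m\qquad\text{for } w<m.
\]
By the description of the Bruhat order through reflections, $w=s_{\beta_k}\cdots s_{\beta_1}m$ for
some positive roots $\beta_i$, with $1\leq k\leq l(m)-l(w)$ and $m^{-1}\beta_1<0$. Let
$V=\bigcap_i\ker\beta_i\subset\h$. For $x\in K_w\cap V$,
\[
Ax=s_{\beta_1}\cdots s_{\beta_k}w\theta x=-x,
\]
so $K_w\cap V\subset K_m$. This inclusion is strict. Indeed, let $\rho\in\h$ be the element on which
every simple root takes the value $1$. Then $A^2\rho=\theta^2\rho=\rho$, so $\rho-A\rho\in K_m$,
whereas $\beta_1(\rho-A\rho)>0$ because $\beta_1>0$ and $A^{-1}\beta_1<0$. Hence
\[
\dim K_m>\dim K_w-k\geq\dim K_w-l(m)+l(w).\qedhere
\]
\end{proof}

\section{Spherical classes and the lowest rank of $\pth$ in $G$}\label{sec-spherical}

\subsection{Spherical $\theta$-twisted conjugacy classes}
We keep the notation of \S\ref{subsec-m}. For $\theta=\mathrm{Id}_G$ the next lemma is due to
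Cantarini, Carnovale and Costantini \cite{CCC}. In general the inequality is Costantini's \cite{Co}
and the case of equality is Lu's \cite{Lu-dim}. We include a version of their argument, shortened
by Lemma \ref{le-m}.

\begin{lemma}\label{le-spherical}
One has $\dim C\geq l(m)+\rk(1-A)$, with equality if and only if $C$ is spherical.
\end{lemma}

\begin{proof}
Let $g\in C\cap B\dot m$. Since $\bb\cap\ker D\subset\bb\cap\sigma^{-1}\bb$, it follows from
\eqref{eq-n0} and Lemma \ref{le-m} that $\bb\cap\ker D=(\h\cap\ker D)\oplus\n_0$. Thus
$\dim D\bb=l(m)+\dim D\h$. For $y\in\h$ we have $Dy\in(1-A)y+\n$, and $D\bb$ is the tangent space to
$B\cth g$. Therefore
\begin{equation}\label{eq-orbit}
\dim(B\cth g)=l(m)+\rk(1-A)+\dim(D\h\cap\n).
\end{equation}
This proves the inequality, and shows that $B\cth g$ is open in $C$ if equality holds.

Conversely, an open $B$-orbit in $C$ meets the dense set $C\cap BmB$, so we may choose $g$ in that
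orbit. Then $D\bb=D\g$, that is, $\bb+\ker D=\g$. Taking orthogonal complements gives
$\n\cap D\g=0$, and \eqref{eq-orbit} becomes $\dim C=l(m)+\rk(1-A)$.
\end{proof}

\subsection{Proof of Theorem \ref{th-min}}
By Lemma \ref{le-spherical}, the first summand in \eqref{eq-lowest} is nonnegative, and it vanishes
exactly when $C$ is spherical. Now apply Proposition \ref{pr-lowest} to each class $C$. \qed

\subsection{Proof of Corollary \ref{co-zero}}
The automorphism $\theta^2$ is trivial on the Dynkin diagram if and only if it is trivial on $\h$,
and a $T$-leaf of rank zero is a $T$-orbit. In view of Theorems \ref{th-main} and \ref{th-min}, we
only have to produce a zero of $\pth$ when $\theta^2=1$ on $\h$.

The longest element $w_0\in W$ commutes with $\theta$, so $\delta=-w_0\theta$ is a diagram
automorphism with $\delta^2=1$. Let $X_{\pm\alpha}$, for $\alpha$ simple, be Chevalley generators of
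$\g$. Then $X_{\pm\alpha}\mapsto X_{\mp\delta\alpha}$ defines an involution of $\g$ that exchanges
$\n$ and $\n_-$. It agrees with $\Ad_{\dot w_0}\theta$ on $\h$, so it equals $\Ad_g\theta$ for some
$g\in T\dot w_0$. At this point $\sigma^2=1$ and $\sigma Q=P\sigma$. Hence
$ED=P(1+\sigma)(1-\sigma)=0$, and $\pth(g)=0$ by Lemma \ref{le-factor}. \qed

\section{The case of an arbitrary $\theta\in\Aut(G)$}\label{sec-arbitrary}

We end with the reduction given in \cite[\S6]{Lu}. Any $\theta\in\Aut(G)$ can be written as
$\Ad_{g_0}\theta'$, where $g_0\in G$ and $\theta'$ preserves $B$ and $T$. Since
\[
g_1g\,\theta(g_2)^{-1}g_0=g_1(gg_0)\,\theta'(g_2)^{-1},
\]
the map $g\mapsto gg_0$ intertwines the actions \eqref{eq-action} for $\theta$ and $\theta'$. It
therefore carries $\pth$ to $\pi_{\theta'}$ and respects twisted conjugacy classes, $B$-orbits and
$T$-leaves. Theorems \ref{th-main} and \ref{th-min} and Corollary \ref{co-zero} thus hold for
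$\theta$, provided that $C_w$ is read as $C\cap BwB_-g_0^{-1}$, that $\mc$ is computed from the
$\theta'$-twisted class $Cg_0$, and that $\theta'$ replaces $\theta$ as an operator on $\h$.

\end{document}
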